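\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ipg}[thm]{}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\fc}{\mathsf{c}}
\newcommand{\fs}{\mathsf{s}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Mod}{\operatorname{Mod}}
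\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Coloc}{\operatorname{Coloc}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}

\begin{document}

\title{Colocalizing subcategories that are not generated by a set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Bousfield classes; cogenerators; colocalizing subcategories; cotorsion pairs; quiver representations; well generated triangulated categories.}

\subjclass[2020]{18G80, 13D07, 13D09, 03E55, 03E75}

\begin{abstract}
We prove in ZFC that a colocalizing subcategory of the derived category of a ring need not be generated by a set. This settles a problem left open by Casacuberta, Guti\'errez, and Rosick\'y, who showed that Vop\v{e}nka's principle makes every localizing subcategory singly generated. The example is the right orthogonal of one module over a polynomial ring of cardinality $\aleph_\omega$. It also gives a well generated triangulated category with no cogenerating set, and a hereditary complete cotorsion pair that is not cogenerated by a set. Under Vop\v{e}nka's principle, no ring of smaller cardinality has such a colocalizing subcategory.
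\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A full triangulated subcategory is \emph{localizing} if it is closed under coproducts and \emph{colocalizing} if it is closed under products. Casacuberta, Guti\'errez, and Rosick\'y \cite{CGR} studied both notions in the homotopy category of a stable combinatorial model category, for instance in the derived category $\D(R)$ of a ring. They proved that under Vop\v{e}nka's principle, a large cardinal axiom, every localizing subcategory is generated by a single object. They left it open whether every colocalizing subcategory is generated by a single object, with or without large cardinals. Theorem~A below gives a counterexample in ZFC, so no consistent additional axiom can yield a positive answer. Theorem~B shows that the counterexample is as small as possible.

To state the results we need some notation. For a class $\cX$ of objects in $\D(R)$ set
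\begin{align*}
  \cX^\perp &= \{\,Y \in \D(R) \mid \RHom_R(X,Y)=0 \text{ for all } X \in \cX\,\},\\
  {}^\perp\cX &= \{\,Y \in \D(R) \mid \RHom_R(Y,X)=0 \text{ for all } X \in \cX\,\}.
\end{align*}
The first class is colocalizing and the second is localizing. A class ${}^\perp Y$ defined by one object $Y$ is a \emph{cohomological Bousfield class} in the sense of Hovey \cite{Hovey}. We write $\Loc(X)$ and $\Coloc(X)$ for the smallest localizing and the smallest colocalizing subcategory containing $X$. A set of objects in a triangulated category is \emph{cogenerating} if every non-zero object has a non-zero morphism to a shift of one of its members. The following results are the closest to ours.
\begin{itemize}
\item Neeman \cite{NeemanColoc} (2011) classifies the colocalizing subcategories of $\D(R)$ for a commutative noetherian ring $R$. Each of them is generated by a set of residue fields. Benson, Iyengar, and Krause \cite{BIK} (2012) obtain a similar classification in the modular representation theory of finite groups.

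\item Stevenson \cite{Stevenson} (2014) finds localizing subcategories over absolutely flat rings that are not \emph{homological} Bousfield classes, that is, not kernels of a functor $X \otimes^{\mathrm L}_R -$. See Barthel, Castellana, Heard, Sanders, and Zou \cite{BCHSZ} (2026) for recent work in this direction. Every homological Bousfield class is cohomological, so failing to be cohomological is the stronger property.

\item G\"obel and Shelah \cite{GS} (1985) construct in ZFC a proper class of abelian groups with no non-zero homomorphisms from larger to smaller members. This solves the analogous problem for torsion-free classes of abelian groups. It concerns $\Hom$ alone, whereas the triangulated problem requires all $\Ext$ groups to vanish at once.
\end{itemize}

\begin{thmA}
Let $R$ be a polynomial ring in infinitely many variables over a field, and assume that $|R| \geqslant \aleph_\omega$. There is an $R$-module $N$ with the following property: For every complex $Y \in N^\perp$ there exists a flat $R$-module $K \neq 0$ with
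\begin{displaymath}
  \RHom_R(N,K)=0 \qquad\text{and}\qquad \RHom_R(K,Y)=0.
\end{displaymath}
Consequently, the following assertions hold.
\begin{itemize}
\item[\textnormal{(a)}] The colocalizing subcategory $N^\perp$ of $\D(R)$ is not generated by any set of objects.
\item[\textnormal{(b)}] The localizing subcategory $\Loc(N)$ is not a cohomological Bousfield class.
\item[\textnormal{(c)}] The triangulated category $\D(R)/\Loc(N)$ is well generated, but it has no cogenerating set.
\end{itemize}
\end{thmA}

\noindent
By contrast with (c), a compactly generated triangulated category is always cogenerated by the Brown--Comenetz duals of its compact generators. The cardinal $\aleph_\omega$ in Theorem~A cannot be lowered, provided that Vop\v{e}nka's principle is consistent:

\begin{thmB}
Assume Vop\v{e}nka's principle. If $R$ is any ring with $|R|<\aleph_\omega$, then every colocalizing subcategory of $\D(R)$ is generated by a single object.
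\end{thmB}

\noindent
There is also a consequence for cotorsion pairs. Cox \cite[Cor.~1.4]{Cox} proves under Vop\v{e}nka's principle that a cotorsion pair $(\cA,\cB)$ of modules is cogenerated by a set, provided that the kernel of $\Ext^1(-,B)$ is closed under elementary submodules for each $B\in\cB$. Corollary~\ref{cor:cotorsion} shows that this proviso cannot be dropped, even for a hereditary cotorsion pair generated by one module.

Our method has a parallel in the work of Holm and J{\o}rgensen \cite{HJ} on the category $\Rep(Q,\cM)$ of representations of a quiver $Q$ in an abelian category $\cM$. They single out representations by requiring a canonical morphism $\varphi$ to be monic and placing a condition on its cokernel, and they use the adjoints of the evaluation and stalk functors to reduce $\Ext$ computations from $\Rep(Q,\cM)$ to $\cM$. Since $\cM$ is arbitrary, such a reduction can be iterated. We iterate a similar one infinitely often for the quiver with one loop, using one cokernel functor for each scalar and enlarging the field of scalars at each step. Every step makes one more $\Ext$ group vanish. The loop quiver is not rooted, so the main theorems of \cite{HJ} do not apply to it, and we prove directly what we need.

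Two ideas are borrowed. The tree in Proposition~\ref{prp:substitute} is an elementary form of Shelah's Black Box, for which see \cite{GT}. The principle that each new aleph contributes one homological degree goes back to Osofsky \cite{Osofsky} and Gruson \cite{Gruson}, and it also underlies the non-descendable faithfully flat algebras of Aoki \cite{Aoki} and Zelich \cite{Zelich}.

Sections~\ref{sec:loop} and~\ref{sec:test} treat one variable at a time. In Section~\ref{sec:ext} we define $N$ and a large class $\cK$ of flat modules in $N^\perp$, and in Section~\ref{sec:persistent} we find, for each $Y \in N^\perp$, a member of $\cK$ in ${}^\perp Y$. Section~\ref{sec:small} deals with small rings. The proofs of Theorems~A and~B are assembled in Section~\ref{sec:main}. Apart from Section~\ref{sec:small} and Theorem~B, everything is proved in ZFC.

\section{Representations of the loop quiver}
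\label{sec:loop}

In this section and the next, $F$ is a field whose cardinality $\theta$ is infinite and regular, and $S=F[x]$. A statement holds for \emph{almost all} $\lambda \in F$ if it fails for fewer than $\theta$ values of $\lambda$. Recall that an $S$-module is flat if and only if it is torsion-free.

\begin{ipg}
\label{loop}
Let $Q$ be the quiver with one vertex and one loop, and let $A$ be a commutative ring. Then $\Rep(Q,\Mod A)=\Mod A[x]$. The evaluation functor is restriction of scalars, with left adjoint $A[x]\otimes_A-$, and the morphism $\varphi$ of \cite[4.1]{HJ} is multiplication by $x$.

For $\lambda\in A$ let $\fs_\lambda(M)$ be the $A$-module $M$ with $x$ acting as $\lambda$. The functor $\fs_\lambda$ has the left adjoint
\begin{displaymath}
  \fc_\lambda(G)=\Coker(\varphi-\lambda)=G/(x-\lambda)G .
\end{displaymath}
For $\lambda=0$ these are the stalk functor and its left adjoint from \cite[Thm.~4.5]{HJ}. As $\fc_\lambda$ is a base change functor, it commutes with tensor products and colimits.
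\end{ipg}

\begin{ipg}
\label{pointed}
A \emph{pointed module} over a commutative ring $A$ is a module $G$ with a chosen element $u$, the \emph{base point}. The ring $A$ is pointed by $1$. For any module $L$ there is then a canonical map $L \to L\otimes_A G$ given by $l \mapsto l\otimes u$. The tensor product of a family $\{G_j\}_{j\in J}$ of pointed modules, indexed by any set, is the pointed module
\begin{displaymath}
  \bigotimes_{j\in J}G_j=\varinjlim_{J_0\subseteq J \text{ finite}}\ \bigotimes_{j\in J_0}G_j ,
\end{displaymath}
where the colimit is taken along the canonical maps. This construction is associative and commutative, and it commutes with base change. The tensor product receives a pointed homomorphism from every $G_j$, and it is flat if every $G_j$ is flat.
\end{ipg}

\begin{dfn}
\label{dfn:admissible}
An $S$-module $G$ is \emph{tame} if it is torsion-free and, for each finitely generated submodule $H\subseteq G$, the map $\fc_\lambda(H)\to\fc_\lambda(G)$ is injective for almost all $\lambda\in F$. A pointed $S$-module $G$ is \emph{admissible} if it is tame and its base point has non-zero image in $\fc_\lambda(G)$ for every $\lambda\in F$.
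\end{dfn}

\begin{exa}
\label{exa:free}
Let $H\to H'$ be a monomorphism of finitely generated free $S$-modules. Its matrix has a non-zero maximal minor, so $\fc_\lambda(H)\to\fc_\lambda(H')$ is injective for all but finitely many $\lambda$. In particular, $S$ is admissible.
\end{exa}

\begin{lem}
\label{lem:tensor}
The tensor product of any family of admissible $S$-modules is admissible.
\end{lem}

\begin{proof}
Let $G=\bigotimes_{j\in J}G_j$, and write $G_{J_0}$ for the tensor product over a finite subset $J_0$. The module $G$ is flat. Each map $S\to G_j$ is injective and all modules involved are flat, so the maps $G_{J_0}\to G$ are injective. Moreover, $\fc_\lambda(G)$ is the tensor product of the vector spaces $\fc_\lambda(G_j)$, whose base points are non-zero. Hence, for every $\lambda$, the base point of $\fc_\lambda(G)$ is non-zero and $\fc_\lambda(G_{J_0})\to\fc_\lambda(G)$ is injective.

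Let $H\subseteq G$ be finitely generated. There are a finite set $J_0$ and finitely generated submodules $H_j\subseteq G_j$ such that $H$ is contained in $H'=\bigotimes_{j\in J_0}H_j$, which by flatness is a finitely generated free submodule of $G_{J_0}$. Consider the maps
\begin{displaymath}
  \fc_\lambda(H)\longrightarrow\fc_\lambda(H')\longrightarrow\fc_\lambda(G_{J_0})\longrightarrow\fc_\lambda(G).
\end{displaymath}
The first is injective for almost all $\lambda$ by Example~\ref{exa:free}. So is the second, as it is the tensor product over $F$ of the finitely many maps $\fc_\lambda(H_j)\to\fc_\lambda(G_j)$. The third is always injective. Thus $G$ is tame.
\end{proof}

In the next lemma it is important that $U'$ is only assumed to be a subgroup. Later it will be a vector space over a smaller field.

\begin{lem}
\label{lem:generic}
Let $G$ be a tame $S$-module, let $W$ be an $F$-vector space, and set $U=G\otimes_FW$. If $U'\subseteq U$ is an additive subgroup with $|U'|<\theta$, then the composite $U'\to U\to\fc_\lambda(U)$ is injective for almost all $\lambda\in F$.
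\end{lem}

\begin{proof}
Let $0\neq w\in G$. Tameness, applied to $H=Sw\cong S$, shows that $w\notin(x-\lambda)G$ for almost all $\lambda$. As $U$ is a direct sum of copies of $G$, each non-zero element of $U$ lies in $(x-\lambda)U$ for fewer than $\theta$ values of $\lambda$. The assertion follows since $|U'|<\theta$ and $\theta$ is regular.
\end{proof}

\section{Admissible substitutes for a test module}
\label{sec:test}

We keep the notation from Section~\ref{sec:loop}. We introduce a pointed module $T$, which is not tame, and show that with respect to any one given target it can be replaced by an admissible module.

\begin{ipg}
\label{test}
For $\Lambda\subseteq F$ let $T_\Lambda$ be the $S$-submodule of $F(x)$ generated by $1$ and the elements $t_\lambda=(x-\lambda)^{-1}$ with $\lambda\in\Lambda$. Partial fractions give an exact sequence
\begin{displaymath}
  0\longrightarrow S\longrightarrow T_\Lambda\longrightarrow\bigoplus_{\lambda\in\Lambda}\fs_\lambda(F)\longrightarrow 0,
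\end{displaymath}
and it follows that $(x-\lambda)t_\lambda=1$ are defining relations for $T_\Lambda$. Hence, for any $S$-module $Z$, the map $\Hom_S(T_\Lambda,Z)\to Z$ given by evaluation at $1$ has image
\begin{displaymath}
  Z_\Lambda=\bigcap_{\lambda\in\Lambda}(x-\lambda)Z=\Ker\Big(Z\longrightarrow\prod_{\lambda\in\Lambda}\fc_\lambda(Z)\Big).
\end{displaymath}
If $Z$ is torsion-free, then this evaluation map is injective.

Fix a partition $F=\Lambda'\sqcup\Lambda''$ into two sets of cardinality $\theta$. The \emph{test module} over $S$ is the flat module
\begin{displaymath}
  T=T_{\Lambda'}\oplus T_{\Lambda''}\qquad\text{with base point } (1,1).
\end{displaymath}
It has cardinality $\theta$, and the remarks above give the following.
\begin{itemize}
\item[(1)] An element of $Z$ is the image of the base point under some homomorphism $T\to Z$ if and only if it belongs to $Z_{\Lambda'}+Z_{\Lambda''}$.
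\item[(2)] If $Z$ is torsion-free and $Z_{\Lambda'}=0=Z_{\Lambda''}$, then $\Hom_S(T,Z)=0$.
\end{itemize}
\end{ipg}

\begin{prp}
\label{prp:substitute}
For every $S$-module $Z$ there is an admissible $S$-module $G$, with base point $u$, such that for each homomorphism $h\colon G\to Z$ there is a homomorphism $T\to Z$ that maps the base point to $h(u)$.
\end{prp}

\begin{proof}
Enumerate $F=\{\lambda_\alpha\mid\alpha<\theta\}$ without repetitions. Put $\chi_\alpha=1$ if $\lambda_\alpha\in\Lambda'$ and $\chi_\alpha=0$ otherwise. Choose a set $I$ with $|I|>|Z|$ and let $\Pi=\{(a,b)\in I\times I\mid a\neq b\}$. Let $V$ be the $F$-vector space whose basis consists of the following symbols:
\begin{itemize}
\item one symbol $u$;
\item a symbol $y_g$ for each function $g\colon\theta\to\Pi$;
\item a symbol $z_{s,a}$ for each $a\in I$ and each function $s\colon\alpha\to\Pi$ with $\alpha<\theta$.
\end{itemize}
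For $g\colon\theta\to\Pi$ and $\alpha<\theta$ write $g(\alpha)=(a,b)$ and set
\begin{displaymath}
  r_{g,\alpha}=y_g+z_{g|\alpha,\,a}-z_{g|\alpha,\,b}-\chi_\alpha u ,
\end{displaymath}
where $g|\alpha$ is the restriction of $g$ to $\alpha$. Let $W_\alpha\subseteq V$ be the span of the vectors $r_{g,\alpha}$ for all $g$. We define
\begin{displaymath}
  G=(S\otimes_FV)+\sum_{\alpha<\theta}(x-\lambda_\alpha)^{-1}S\otimes_FW_\alpha\ \subseteq\ F(x)\otimes_FV .
\end{displaymath}
This module is torsion-free. An element of $(x-\lambda_\alpha)G$ is a $V$-valued rational function that has no pole at $\lambda_\alpha$ and whose value there lies in $W_\alpha$. Conversely, $W_\alpha\subseteq(x-\lambda_\alpha)G$. Therefore
\begin{equation}
\label{eq:kernel}
  \Ker\big(V\to\fc_{\lambda_\alpha}(G)\big)=W_\alpha .
\end{equation}

We show that $G$ is admissible. In a linear combination $\sum_gc_gr_{g,\alpha}$ the coefficient of $y_g$ is $c_g$. Hence $u\notin W_\alpha$, and by \eqref{eq:kernel} the image of $u$ in $\fc_{\lambda_\alpha}(G)$ is non-zero for every $\alpha$.

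Next let $V'$ be the span of a finite set $B$ of basis vectors, and let $J$ be the finite set of those $g$ with $y_g\in B$. Choose $\beta<\theta$ so large that the restrictions $g|\beta$ for $g\in J$ are pairwise distinct, and that $s$ has length less than $\beta$ whenever $z_{s,a}\in B$. Let $\alpha\geqslant\beta$ and suppose that $v=\sum_gc_gr_{g,\alpha}$ belongs to $V'$. The coefficient of $y_g$ shows that $c_g=0$ for $g\notin J$. If $g\in J$ and $g(\alpha)=(a,b)$, then the coefficient of $z_{g|\alpha,\,a}$ in $v$ is therefore $c_g$. This basis vector is not in $B$, so $c_g=0$. Thus $V'\cap W_\alpha=0$ for all $\alpha\geqslant\beta$, and by \eqref{eq:kernel} the map $V'\to\fc_\lambda(G)$ is injective for almost all $\lambda$.

If $H\subseteq G$ is finitely generated, then $fH\subseteq S\otimes_FV'$ for some $0\neq f\in S$ and some $V'$ as above. By Example~\ref{exa:free} and the previous paragraph, the composite
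\begin{displaymath}
  \fc_\lambda(H)\xrightarrow{\ \fc_\lambda(f)\ }\fc_\lambda(S\otimes_FV')=V'\longrightarrow\fc_\lambda(G)
\end{displaymath}
is injective for almost all $\lambda$. It equals $f(\lambda)$ times the map induced by the inclusion $H\subseteq G$. Hence $G$ is tame.

Finally, let $h\colon G\to Z$ be a homomorphism. We define $g\colon\theta\to\Pi$ by recursion. Given $g|\alpha$, the inequality $|I|>|Z|$ provides $a\neq b$ with $h(z_{g|\alpha,\,a})=h(z_{g|\alpha,\,b})$, and we set $g(\alpha)=(a,b)$. For this $g$ and every $\alpha<\theta$ one has
\begin{displaymath}
  h(y_g)-\chi_\alpha h(u)=h(r_{g,\alpha})\in(x-\lambda_\alpha)Z .
\end{displaymath}
Thus $h(u)-h(y_g)\in Z_{\Lambda'}$ and $h(y_g)\in Z_{\Lambda''}$, and \ref{test}(1) finishes the proof.
\end{proof}

\section{Vanishing of groups of extensions}
\label{sec:ext}

In this section and the next, $k$ is a field with $|k|\geqslant\aleph_\omega$ and $R=k[x_1,x_2,\ldots]$. Unadorned tensor products are taken over $R$.

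\begin{ipg}
\label{tower}
Choose subfields $k_0\subseteq k_1\subseteq k_2\subseteq\cdots$ of $k$ with $|k_i|=\aleph_i$. For $i\geqslant1$ and $d\geqslant0$ set
\begin{displaymath}
  S_i=k_i[x_i]\qquad\text{and}\qquad R_d=k_d[x_1,\ldots,x_d].
\end{displaymath}
The ring $R$ is free over each of these subrings, and $R_d=R_{d-1}\otimes_{k_{d-1}}S_d$ for $d\geqslant1$. In the language of \ref{loop}, an $R_d$-module is a representation of the loop quiver with values in the modules over $R_{d-1}\otimes_{k_{d-1}}k_d$. Sections~\ref{sec:loop} and~\ref{sec:test} apply to $S_i$ with $\theta=\aleph_i$, and we let $T_i$ denote the test module over $S_i$.

Let $G=(G_1,G_2,\ldots)$ be a sequence in which $G_i$ is a flat pointed $S_i$-module. We define $R_d$-modules $G_{[d]}$ and a flat pointed $R$-module $G_{[\infty]}$ by
\begin{displaymath}
  G_{[0]}=k_0,\qquad G_{[d]}=G_{[d-1]}\otimes_{k_{d-1}}G_d,\qquad G_{[\infty]}=\bigotimes_{i\geqslant1}(R\otimes_{S_i}G_i).
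\end{displaymath}
Note that $R\otimes_{R_d}G_{[d]}\cong\bigotimes_{i\leqslant d}(R\otimes_{S_i}G_i)$. With $R'=k[x_{d+1},x_{d+2},\ldots]$ one has $R=R_d\otimes_{k_d}R'$. So if $W$ denotes the tensor product over $R'$ of the pointed modules $R'\otimes_{S_i}G_i$ for $i>d$, then
\begin{equation}
\label{eq:split}
  G_{[\infty]}\cong G_{[d]}\otimes_{k_d}W .
\end{equation}
\end{ipg}

\begin{dfn}
\label{dfn:classes}
Set $N=T_{[\infty]}$, formed from the sequence $(T_1,T_2,\ldots)$ of test modules. Let $\cK$ be the class of pointed $R$-modules isomorphic to $G_{[\infty]}$ for some sequence $G$ in which every $G_i$ is admissible.
\end{dfn}

\begin{lem}
\label{lem:K}
The class $\cK$ has the following properties.
\begin{itemize}
\item[\textnormal{(a)}] Every module in $\cK$ is flat and non-zero.
\item[\textnormal{(b)}] If $G$ is an admissible $S_i$-module, then $R\otimes_{S_i}G$ belongs to $\cK$.
\item[\textnormal{(c)}] The tensor product of any family of pointed modules in $\cK$ belongs to $\cK$.
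\end{itemize}
\end{lem}

\begin{proof}
(a): The maps $R\to R\otimes_{S_i}G_i$ are injective and their targets are flat. Hence $G_{[\infty]}$ is flat and $R\to G_{[\infty]}$ is injective.

(b): Take $G_i=G$ and $G_j=S_j$ for $j\neq i$; see Example~\ref{exa:free}.

(c): For each $i$, collect the factors that come from $S_i$ and apply Lemma~\ref{lem:tensor}.
\end{proof}

The next lemma carries out the iterated reduction described in the Introduction.

\begin{lem}
\label{lem:depth}
Let $G=(G_1,G_2,\ldots)$ be a sequence of admissible modules and let $d\geqslant0$. For every $k_d$-vector space $W$ one has
\begin{displaymath}
  \Ext^n_{R_d}\big(T_{[d]},\,G_{[d]}\otimes_{k_d}W\big)=0\qquad\text{for all } n<d .
\end{displaymath}
\end{lem}

\begin{proof}
We use induction on $d$. There is nothing to prove for $d=0$, so let $d\geqslant1$. Both $R_{d-1}$ and $T_{[d-1]}$ have cardinality $\aleph_{d-1}$. Hence $T_{[d-1]}$ has a free resolution $P$ over $R_{d-1}$ in which every term has rank at most $\aleph_{d-1}$. For a $k_{d-1}$-vector space $U$ set
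\begin{displaymath}
  C(U)=\Hom_{R_{d-1}}\big(P,\,G_{[d-1]}\otimes_{k_{d-1}}U\big)\qquad\text{and}\qquad E(U)=\operatorname{H}^{d-1}C(U).
\end{displaymath}
By the induction hypothesis, $C(U)$ has no cohomology in degrees below $d-1$. The functor $E$ is additive, and it preserves monomorphisms because monomorphisms of vector spaces split.

Now take $U=G_d\otimes_{k_d}W$, so that $G_{[d]}\otimes_{k_d}W=G_{[d-1]}\otimes_{k_{d-1}}U$. The ring $S_d$ acts on $U$ by $k_{d-1}$-linear maps, and so it acts on $C(U)$ and $E(U)$. Let $P'$ be a free resolution of $T_d$ over $S_d$. Then $P\otimes_{k_{d-1}}P'$ is a free resolution of $T_{[d]}$ over $R_d$, and adjunction gives
\begin{displaymath}
  \Hom_{R_d}\big(P\otimes_{k_{d-1}}P',\,G_{[d-1]}\otimes_{k_{d-1}}U\big)\cong\Hom_{S_d}\big(P',C(U)\big).
\end{displaymath}
The right-hand side is $\RHom_{S_d}(T_d,C(U))$. It has no cohomology in degrees below $d-1$, and its cohomology in degree $d-1$ is $\Hom_{S_d}(T_d,E(U))$. We use \ref{test}(2) to see that this group is zero.

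A non-zero element of $S_d$ acts injectively on $U$, hence on $E(U)$, so $E(U)$ is torsion-free. Let $\Lambda\subseteq k_d$ have cardinality $\aleph_d$ and let $z\in E(U)_\Lambda$. Represent $z$ by a cocycle $P_{d-1}\to G_{[d-1]}\otimes_{k_{d-1}}U$. Its values on a basis of $P_{d-1}$ involve at most $\aleph_{d-1}$ elements of $U$. These elements span a $k_{d-1}$-subspace $U'$ with $|U'|\leqslant\aleph_{d-1}$, and $z$ is the image of some $z'\in E(U')$. By Lemma~\ref{lem:generic} there is a $\lambda\in\Lambda$ for which $U'\to\fc_\lambda(U)$ is injective. Then the composite
\begin{displaymath}
  E(U')\longrightarrow E(U)\longrightarrow E(\fc_\lambda(U))
\end{displaymath}
is injective as well. The second map vanishes on $(x_d-\lambda)E(U)$, which contains $z$. Thus $z'=0$, and so $z=0$.
\end{proof}

\begin{prp}
\label{prp:orthogonal}
One has $\RHom_R(N,K)=0$ for every $K\in\cK$.
\end{prp}

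\begin{proof}
Fix $d$ and write $N\cong N'\otimes(R\otimes_{R_d}T_{[d]})$, where $N'=\bigotimes_{i>d}(R\otimes_{S_i}T_i)$ is flat. Then
\begin{displaymath}
  \RHom_R(N,K)\cong\RHom_R\big(N',\RHom_{R_d}(T_{[d]},K)\big).
\end{displaymath}
By \eqref{eq:split} and Lemma~\ref{lem:depth}, the inner complex has no cohomology in degrees below $d$. As $N'$ is a module, the same is true of $\RHom_R(N,K)$. This holds for every $d$.
\end{proof}

\section{Persistent morphisms}
\label{sec:persistent}

Proposition~\ref{prp:substitute} allows us to replace one factor of $N$ by an admissible module. The following notion makes it possible to treat all the factors together. In this section, morphisms are taken in $\D(R)$, and $\Sigma$ denotes the shift.

\begin{dfn}
Let $L$ be a flat $R$-module and let $Y\in\D(R)$. Given a flat pointed module $K$, we say that a morphism $y\colon L\to Y$ \emph{extends to} $L\otimes K$ if it factors through the canonical map $L\to L\otimes K$. We call $y$ \emph{persistent} if it extends to $L\otimes K$ for every $K\in\cK$.
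\end{dfn}

\begin{lem}
\label{lem:detect}
For every flat $R$-module $L$ and every $Y\in\D(R)$ there is a $K\in\cK$ such that, for all $n\in\mathbb Z$, each morphism $L\to\Sigma^nY$ that extends to $L\otimes K$ is persistent.
\end{lem}

\begin{proof}
The morphisms $y\colon L\to\Sigma^nY$ that are not persistent form a set. For each of them choose $K_y\in\cK$ such that $y$ does not extend to $L\otimes K_y$. The module $K=\bigotimes_yK_y$ belongs to $\cK$ by Lemma~\ref{lem:K}(c). As $L\to L\otimes K$ factors through $L\to L\otimes K_y$, none of these morphisms $y$ extends to $L\otimes K$.
\end{proof}

\begin{lem}
\label{lem:step}
Let $L$ be a flat $R$-module and let $i\geqslant1$. Every persistent morphism $y\colon L\to Y$ has a persistent extension to $L'=L\otimes(R\otimes_{S_i}T_i)$.
\end{lem}

\begin{proof}
Choose $K\in\cK$ by applying Lemma~\ref{lem:detect} to $L'$ and $Y$. Regard $C=\RHom_R(L\otimes K,Y)$ as a complex of $S_i$-modules, and set
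\begin{displaymath}
  Z=\operatorname{H}^0(C)=\Hom_{\D(R)}(L\otimes K,Y).
\end{displaymath}
For every flat $S_i$-module $M$ there are maps, natural in $M$,
\begin{equation}
\label{eq:adjunction}
  \Hom_{\D(R)}\big(L\otimes K\otimes(R\otimes_{S_i}M),Y\big)\cong\Hom_{\D(S_i)}(M,C)\xrightarrow{\ \operatorname{H}^0\ }\Hom_{S_i}(M,Z).
\end{equation}
The second map is surjective, since $S_i$ is hereditary and hence $C$ is isomorphic in $\D(S_i)$ to the direct sum of its shifted cohomology modules. If $M$ is pointed, then naturality with respect to $S_i\to M$ yields the following statement.
\begin{itemize}
\item[($*$)] A morphism $z\in Z$ extends to $L\otimes K\otimes(R\otimes_{S_i}M)$ if and only if some homomorphism $M\to Z$ maps the base point to $z$.
\end{itemize}

Let $G$ be the admissible $S_i$-module that Proposition~\ref{prp:substitute} provides for $Z$. By Lemma~\ref{lem:K} the module $K\otimes(R\otimes_{S_i}G)$ belongs to $\cK$, so $y$ has an extension to $L\otimes K\otimes(R\otimes_{S_i}G)$. Let $z\in Z$ be the restriction of this extension to $L\otimes K$. By ($*$) with $M=G$, the choice of $G$, and ($*$) with $M=T_i$, the morphism $z$ has an extension to
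\begin{displaymath}
  L\otimes K\otimes(R\otimes_{S_i}T_i)\cong L'\otimes K .
\end{displaymath}
Let $y'\colon L'\to Y$ be the restriction of the latter extension. Then $y'$ is an extension of $y$. It extends to $L'\otimes K$, so it is persistent by the choice of $K$.
\end{proof}

\begin{ipg}
\label{milnor}
Let $L_0\to L_1\to\cdots$ be a sequence of modules with colimit $L_\infty$. The exact sequence $0\to\bigoplus_mL_m\to\bigoplus_mL_m\to L_\infty\to0$ gives, for every $Y\in\D(R)$, the Milnor sequence
\begin{displaymath}
  0\to{\varprojlim}^1\Hom_{\D(R)}(L_m,\Sigma^{-1}Y)\to\Hom_{\D(R)}(L_\infty,Y)\to\varprojlim\Hom_{\D(R)}(L_m,Y)\to0 .
\end{displaymath}
\end{ipg}

\begin{lem}
\label{lem:zero}
Let $L$ be a flat $R$-module and let $Y\in N^\perp$. Every persistent morphism $y\colon L\to Y$ is zero.
\end{lem}

\begin{proof}
Set $L_d=L\otimes\bigotimes_{i\leqslant d}(R\otimes_{S_i}T_i)$ and $y_0=y$. Repeated use of Lemma~\ref{lem:step} gives persistent morphisms $y_d\colon L_d\to Y$, each extending the previous one. The colimit of the modules $L_d$ is $L\otimes N$, so by \ref{milnor} the morphism $y$ factors through $L\otimes N$. But
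\begin{displaymath}
  \RHom_R(L\otimes N,Y)\cong\RHom_R\big(L,\RHom_R(N,Y)\big)=0 .\qedhere
\end{displaymath}
\end{proof}

\begin{thm}
\label{thm:kill}
For every $Y\in N^\perp$ there is a module $K\in\cK$ with $\RHom_R(K,Y)=0$.
\end{thm}

\begin{proof}
Set $L_0=R$. Given $L_m$, choose $K_m\in\cK$ by applying Lemma~\ref{lem:detect} to $L_m$ and $Y$, and set $L_{m+1}=L_m\otimes K_m$. For every $n$, the image of
\begin{displaymath}
  \Hom_{\D(R)}(L_{m+1},\Sigma^nY)\longrightarrow\Hom_{\D(R)}(L_m,\Sigma^nY)
\end{displaymath}
consists of persistent morphisms, so this map is zero by Lemma~\ref{lem:zero}. An inverse sequence of zero maps has vanishing $\varprojlim$ and ${\varprojlim}^1$. By \ref{milnor}, the module $K=\varinjlim L_m=\bigotimes_mK_m$ therefore satisfies $\RHom_R(K,Y)=0$. It belongs to $\cK$ by Lemma~\ref{lem:K}(c).
\end{proof}

\section{Rings of small cardinality}
\label{sec:small}

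In this section, $R$ is any ring and $V_\alpha$ denotes the set of sets of rank less than $\alpha$. We first state three results from the literature.

\begin{ipg}
\label{extendible}
Let $\cC$ be a class. A cardinal $\kappa$ is \emph{$\cC$-extendible} if for every ordinal $\mu>\kappa$ there are an ordinal $\nu$ and an elementary embedding
\begin{displaymath}
  j\colon(V_\mu,\in,\cC\cap V_\mu)\longrightarrow(V_\nu,\in,\cC\cap V_\nu)
\end{displaymath}
with critical point $\kappa$ and $j(\kappa)>\mu$. Such an embedding fixes every element of $V_\kappa$. Vop\v{e}nka's principle implies that for every class $\cC$ there are arbitrarily large $\cC$-extendible cardinals; see \cite[Sect.~6]{SRK} and \cite{Hamkins}.
\end{ipg}

\begin{ipg}
\label{reflective}
Under Vop\v{e}nka's principle, every colocalizing subcategory of $\D(R)$ is reflective \cite{CGR}. In particular, $\Coloc(Y)=({}^\perp Y)^\perp$ for every object $Y$.
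\end{ipg}

\begin{ipg}
\label{phantom}
A morphism $f$ in $\D(R)$ is \emph{phantom} if $\Hom_{\D(R)}(P,f)=0$ for every perfect complex $P$. If $|R|\leqslant\aleph_m$ with $m$ finite, then $\D(R)$ has pure global dimension at most $m+1$, and hence every composite of $m+2$ phantom morphisms is zero; see \cite[Sect.~11]{Beligiannis} and \cite[Sects.~3 and~4]{Christensen}.
\end{ipg}

The next proof is a reflection argument in the spirit of Cox \cite{Cox}. The nilpotence of phantom morphisms takes the place of his hypothesis on elementary submodules.

\begin{prp}
\label{prp:small}
Assume Vop\v{e}nka's principle, and let $|R|<\aleph_\omega$. Every class $\cC$ of complexes of $R$-modules has a subset $\cC_0$ with ${}^\perp\cC_0={}^\perp\cC$.
\end{prp}

\begin{proof}
Choose a $\cC$-extendible cardinal $\kappa$ with $R\in V_\kappa$, and set $\cC_0=\cC\cap V_\kappa$. Fix $Y\in\cC$. We must prove that ${}^\perp\cC_0\subseteq{}^\perp Y$. We claim that every $X\in{}^\perp\cC_0$ fits into a distinguished triangle
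\begin{equation}
\label{eq:triangle}
  X'\stackrel{f}{\longrightarrow}X\longrightarrow X''\longrightarrow\Sigma X'
\end{equation}
where $f$ is phantom and $X''\in{}^\perp\cC_0\cap{}^\perp Y$.

We may assume that $X$ is semi-free, so that morphisms out of $X$ in $\D(R)$ are homotopy classes of chain maps. Choose a limit ordinal $\mu>\kappa$ with $X,Y\in V_\mu$, and take $j\colon V_\mu\to V_\nu$ as in \ref{extendible}. Then $\nu$ is a limit ordinal too. Hence each of $V_\mu$ and $V_\nu$ contains all bases and filtrations of the complexes in it, and all chain maps and homotopies between them. Since $j$ fixes $R$ and its elements, $X''=j(X)$ is a semi-free complex of $R$-modules, and $j$ restricts to a chain map $\iota\colon X\to X''$.

Every chain map from $X$ to a shift of a complex in $\cC\cap V_\kappa$ is null-homotopic. By elementarity, every chain map from $X''$ to a shift of a complex in $\cC\cap V_{j(\kappa)}$ is null-homotopic. As $j(\kappa)>\mu$, it follows that $X''\in{}^\perp\cC_0\cap{}^\perp Y$.

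Let $P$ be a bounded complex of finitely generated projective modules and let $p\colon P\to X$ be a chain map. Up to isomorphism $P\in V_\kappa$, and then $j(p)=\iota p$. By elementarity, if $\iota p$ is null-homotopic, then so is $p$. Thus $\Hom_{\D(R)}(P,\iota)$ is injective. Completing $\iota$ to a triangle \eqref{eq:triangle}, we see that $f$ is phantom. This proves the claim.

In \eqref{eq:triangle} the object $X'$ is again in ${}^\perp\cC_0$, and $\RHom_R(f,Y)$ is an isomorphism. By iterating, we find for every $r$ a composite $g$ of $r$ phantom morphisms, with target $X$, such that $\RHom_R(g,Y)$ is an isomorphism. For large $r$ one has $g=0$ by \ref{phantom}, so $\RHom_R(X,Y)=0$.
\end{proof}

\section{Colocalizing subcategories and cotorsion pairs}
\label{sec:main}

We can now prove the two theorems from the Introduction and draw two corollaries.

\begin{proof}[Proof of Theorem A]
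If $R=k[x_1,x_2,\ldots]$ with $|k|\geqslant\aleph_\omega$, then the module $N$ from Definition~\ref{dfn:classes} has the stated property by Theorem~\ref{thm:kill}, Proposition~\ref{prp:orthogonal}, and Lemma~\ref{lem:K}(a).

In general, choose distinct variables $x_1,x_2,\ldots$ of $R$, and let $k$ be the field of fractions of the polynomial ring in the remaining variables. Then $|k|\geqslant\aleph_\omega$, and $\tilde R=k[x_1,x_2,\ldots]$ is a localization of $R$. Restriction of scalars $\D(\tilde R)\to\D(R)$ is fully faithful. Its essential image consists of the complexes $Y$ for which $\RHom_R(\tilde R,Y)\to Y$ is an isomorphism, so it equals $(\tilde R/R)^\perp$. Let $\tilde N$ be the module already constructed over $\tilde R$, and set $N=\tilde N\oplus\tilde R/R$. Restriction identifies $\tilde N^\perp\subseteq\D(\tilde R)$ with $N^\perp\subseteq\D(R)$. As flat $\tilde R$-modules are flat over $R$, the module $N$ has the stated property.

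(a): Suppose that a set of objects generates $N^\perp$ as a colocalizing subcategory. Let $Y$ be their product, and take $K$ as in the theorem. The colocalizing subcategory $K^\perp$ contains the generators, so it contains $N^\perp$. Hence $K\in K^\perp$, which is impossible as $K\neq0$.

(b): Suppose that $\Loc(N)={}^\perp Y$. Then $Y\in N^\perp$, and the corresponding module $K$ lies in $\Loc(N)$. Since $N\in{}^\perp K$, one has $\Loc(N)\subseteq{}^\perp K$. Hence $K\in{}^\perp K$, which is again impossible.

(c): As $\D(R)$ is compactly generated and $\Loc(N)$ is generated by a set, the quotient is well generated and the quotient functor has a right adjoint, which identifies $\D(R)/\Loc(N)$ with $N^\perp$; see \cite[Thm.~7.2.1 and Prop.~4.9.1]{Krause}. Given a set of objects in $N^\perp$, let $Y$ be their product. The corresponding module $K$ is a non-zero object of $N^\perp$ with no non-zero morphism to a shift of any of them.
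\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\cC$ be a colocalizing subcategory of $\D(R)$. Take $\cC_0$ as in Proposition~\ref{prp:small}, and let $Y\in\cC$ be the product of its members. Then ${}^\perp Y={}^\perp\cC$, and \ref{reflective} gives
\begin{displaymath}
  \cC\subseteq({}^\perp\cC)^\perp=({}^\perp Y)^\perp=\Coloc(Y)\subseteq\cC .\qedhere
\end{displaymath}
\end{proof}

The first corollary is a derived counterpart of the theorem of G\"obel and Shelah \cite{GS}.

\begin{cor}
Let $R=k[x_1,x_2,\ldots]$ with $|k|\geqslant\aleph_\omega$. There are non-zero flat $R$-modules $K_\alpha$, one for each ordinal $\alpha$, such that $\Ext^n_R(K_\beta,K_\alpha)=0$ for all $\alpha<\beta$ and all $n\geqslant0$.
\end{cor}

\begin{proof}
Suppose that $K_\alpha\in\cK$ has been defined for $\alpha<\beta$. By Proposition~\ref{prp:orthogonal}, the module $Y=\prod_{\alpha<\beta}K_\alpha$ lies in $N^\perp$, so $\cK\cap{}^\perp Y$ is non-empty by Theorem~\ref{thm:kill}. Its members of least set-theoretic rank form a set; let $K_\beta$ be their tensor product. It belongs to $\cK$ by Lemma~\ref{lem:K}(c). It belongs to ${}^\perp Y$ because this class is closed under tensoring with flat modules.
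\end{proof}

For the second corollary we use the terminology of \cite[Sect.~6]{HJ}, and we write $\perp_1$ for orthogonality with respect to $\Ext^1$. Thus a cotorsion pair $(\cA,\cB)$ is generated by $\cX$ if $\cB=\cX^{\perp_1}$, and cogenerated by $\cX$ if $\cA={}^{\perp_1}\cX$.

\begin{cor}
\label{cor:cotorsion}
Let $R$ be as in Theorem~A, and set $A=R[\varepsilon]/(\varepsilon^2)$. There is a hereditary complete cotorsion pair in $\Mod A$ that is generated by one module but is not cogenerated by any set of modules.
\end{cor}

\begin{proof}
For an $A$-module $M$, let $M^\sharp$ be the complex of $R$-modules with $M$ in every degree and differential $\varepsilon$. For an $R$-module $L$, choose a projective resolution $P$ and let $L^\flat$ be the $A$-module $\bigoplus_nP_n$ on which $\varepsilon$ acts as the differential. Every extension of $L^\flat$ by $M$ splits over $R$, so
\begin{displaymath}
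  \Ext^1_A(L^\flat,M)\cong\frac{\{\,g\in\Hom_R(L^\flat,M)\mid\varepsilon g+g\varepsilon=0\,\}}{\{\,\varepsilon h-h\varepsilon\mid h\in\Hom_R(L^\flat,M)\,\}}=\operatorname{H}^1\Hom_R(P,M^\sharp).
\end{displaymath}
As $\Sigma M^\sharp\cong M^\sharp$, this group vanishes if and only if $\RHom_R(L,M^\sharp)=0$.

Let $N$ be as in Theorem~A, and let $(\cA,\cB)$ be the cotorsion pair generated by $N^\flat$. Then $\cB=\{M\mid M^\sharp\in N^\perp\}$. The pair is complete since it is generated by a set \cite[Thm.~10]{ET}. The functor $(-)^\sharp$ is exact, so $\cB$ is closed under cokernels of monomorphisms, and hence the pair is hereditary \cite[6.2]{HJ}.

Suppose that the pair is cogenerated by a set. The product $B$ of its members lies in $\cB$ and satisfies $\cA={}^{\perp_1}B$. Apply Theorem~A to $Y=B^\sharp$ to obtain a module $K$. Then $K^\flat\in{}^{\perp_1}B=\cA$. Now let $\varepsilon$ act as zero on $K$. The complex $K^\sharp=\prod_{n\in\mathbb Z}\Sigma^nK$ lies in $N^\perp$, so $K\in\cB$. However, $\RHom_R(K,K^\sharp)\neq0$, so $\Ext^1_A(K^\flat,K)\neq0$. This is a contradiction.
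\end{proof}

\begin{thebibliography}{99}

\bibitem{Aoki}
K.~Aoki, \emph{On cohomology of locally profinite sets}, arXiv preprint, 2024.

\bibitem{BCHSZ}
T.~Barthel, N.~Castellana, D.~Heard, B.~Sanders, and C.~Zou, \emph{Local Bousfield classes via homological support}, preprint, 2026, arXiv:2608.26876.

\bibitem{Beligiannis}
A.~Beligiannis, \emph{Relative homological algebra and purity in triangulated categories}, J. Algebra \textbf{227} (2000), 268--361.

\bibitem{BIK}
D.~J. Benson, S.~B. Iyengar, and H.~Krause, \emph{Colocalizing subcategories and cosupport}, J. Reine Angew. Math. \textbf{673} (2012), 161--207.

\bibitem{CGR}
C.~Casacuberta, J.~J. Guti\'errez, and J.~Rosick\'y, \emph{Are all localizing subcategories of stable homotopy categories coreflective?}, Adv. Math. \textbf{252} (2014), 158--184.

\bibitem{Christensen}
J.~D. Christensen, \emph{Ideals in triangulated categories: phantoms, ghosts and skeleta}, Adv. Math. \textbf{136} (1998), 284--339.

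\bibitem{Cox}
S.~Cox, \emph{Salce's problem on cotorsion pairs is undecidable}, arXiv:2103.06687.

\bibitem{ET}
P.~C. Eklof and J.~Trlifaj, \emph{How to make Ext vanish}, Bull. London Math. Soc. \textbf{33} (2001), 41--51.

\bibitem{GS}
R.~G\"obel and S.~Shelah, \emph{Semi-rigid classes of cotorsion-free abelian groups}, J. Algebra \textbf{93} (1985), 136--150.

\bibitem{GT}
R.~G\"obel and J.~Trlifaj, \emph{Approximations and endomorphism algebras of modules}, de Gruyter Exp. Math., vol.~41, Walter de Gruyter, Berlin, 2006.

\bibitem{Gruson}
L.~Gruson, \emph{Dimension homologique des modules plats sur un anneau commutatif noeth\'erien}, Symposia Mathematica, vol.~XI, Academic Press, London, 1973, pp.~243--254.

\bibitem{Hamkins}
J.~D. Hamkins, \emph{The Vop\v{e}nka principle is inequivalent to but conservative over the Vop\v{e}nka scheme}, arXiv preprint, 2016.

\bibitem{HJ}
H.~Holm and P.~J{\o}rgensen, \emph{Cotorsion pairs in categories of quiver representations}, Kyoto J. Math. \textbf{59} (2019), 575--606.

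\bibitem{Hovey}
M.~Hovey, \emph{Cohomological Bousfield classes}, J. Pure Appl. Algebra \textbf{103} (1995), 45--59.

\bibitem{Krause}
H.~Krause, \emph{Localization theory for triangulated categories}, Triangulated categories, London Math. Soc. Lecture Note Ser., vol.~375, Cambridge Univ. Press, Cambridge, 2010, pp.~161--235.

\bibitem{NeemanColoc}
A.~Neeman, \emph{Colocalizing subcategories of $\mathbf{D}(R)$}, J. Reine Angew. Math. \textbf{653} (2011), 221--243.

\bibitem{Osofsky}
B.~L. Osofsky, \emph{Homological dimension and the continuum hypothesis}, Trans. Amer. Math. Soc. \textbf{132} (1968), 217--230.

\bibitem{SRK}
R.~M. Solovay, W.~N. Reinhardt, and A.~Kanamori, \emph{Strong axioms of infinity and elementary embeddings}, Ann. Math. Logic \textbf{13} (1978), 73--116.

\bibitem{Stevenson}
G.~Stevenson, \emph{Derived categories of absolutely flat rings}, Homology Homotopy Appl. \textbf{16} (2014), no.~2, 45--64.

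\bibitem{Zelich}
I.~Zelich, \emph{Faithfully flat ring maps are not descendable}, arXiv preprint, 2024.

\end{thebibliography}

\end{document}
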